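\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{boxedminipage}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\xs}{x^\star}

\title{On the Complexity of Randomized Block-Coordinate Methods for Monotone Inclusions and Saddle-Point Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we show that the advantage of randomized block-coordinate methods over full gradient methods extends from convex minimization to monotone inclusions, which include variational inequalities, convex--concave saddle-point problems and monotone games. Suppose that a monotone operator has $n$ blocks with Lipschitz constants $\ell_1,\ldots,\ell_n$ and that the constraints are block-separable. We solve a $\mu$-strongly monotone problem with $n^{o(1)}(n+\sum_i\ell_i/\mu)\log(1/\eps)$ block evaluations, and a monotone problem with $n^{o(1)}(n+\sum_i\ell_iR^2/\eps)$. The first bound is optimal among randomized methods up to the factor $n^{o(1)}$. For equal constants it is smaller, by a factor $n^{1/2-o(1)}$, than the worst-case cost of every method that evaluates the full operator. If a gradient is added to the operator, its contribution is accelerated. In addition, for unconstrained saddle-point problems we give a single-loop method, an optimistic coordinate step with a \emph{random delay}, for which the factor $n^{o(1)}$ is polylogarithmic.
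\end{abstract}

\section{Introduction}

Randomized block-coordinate methods are a standard tool for convex problems that are too large for full gradient steps. Their theoretical appeal is that their complexity depends on the Lipschitz constants of the individual blocks, which can be far smaller than that of the whole gradient. Nesterov \cite{Nes12} proved this for a basic method and an accelerated one. Richt\'arik and Tak\'a\v{c} \cite{RT14} added a block-separable regularizer, and Lu and Xiao \cite{LX15} sharpened both analyses. Later work treated acceleration for composite problems \cite{FR15,LLX15}, nonuniform sampling \cite{AQRY16} and, recently, random permutations \cite{LS26}. In particular, with $n$ equally smooth blocks, the accelerated block method can need $\sqrt n$ times fewer block gradients than the accelerated full gradient method.

Lagrangian formulations, robust optimization and games lead outside of minimization. We therefore consider the problem of finding $x\in\R^N$ such that
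\begin{equation}\label{eq:prob}
0\in G(x)+B(x),
\end{equation}
where $G:\R^N\to\R^N$ is monotone with blocks $G_1,\ldots,G_n$, and $B(x)=B_1(x_1)\times\cdots\times B_n(x_n)$ with each $B_i$ maximal monotone. The composite problem of \cite{RT14,LX15} is the case $G=\nabla f$, $B=\partial\Psi$. A convex--concave function $\cL(u,v)$ gives $G=(\nabla_u\cL,-\nabla_v\cL)$. We call one evaluation of one block $G_i$ a \emph{query}.

Suppose that $G+B$ is $\mu$-strongly monotone, $G$ is $L$-Lipschitz, and $G_i$ is $\ell_i$-Lipschitz. Full-operator methods such as the extragradient and optimistic methods \cite{Kor76,Pop80,Nem04,MT20} reduce the error by a constant factor with $O(nL/\mu)$ queries. If all $\ell_i$ equal $\ell$, then $L$ can be as large as $\sqrt n\,\ell$, and this count becomes $n^{3/2}\ell/\mu$.

Several randomized methods improve on it under additional structure. Zhang and Xiao \cite{ZX17}, Chambolle et al.\ \cite{CERS18} and Carmon et al.\ \cite{CJST19} treat bilinear coupling. Hamedani et al.\ \cite{HJAS18} allow nonlinear coupling, but update the whole dual variable at each iteration. For general operators, Kotsalis, Lan and Li \cite{KLL22} proposed a block method that extrapolates over one step with a weight of order $n$, which forces a small step size. Song and Diakonikolas \cite{SD23} analyzed a cyclic method. The variance-reduced method of Alacaoglu and Malitsky \cite{AM22}, applied to the blocks, needs about $n+\sqrt n\sum_i\ell_i/\mu$ queries. Diakonikolas \cite{Dia24} pointed out the lack of provable benefits of block updates for variational inequalities, and obtained a dependence on $(\sum_i\sqrt{\ell_i})^2$, which is a gain when the $\ell_i$ are very unequal. The recent preprint \cite{NNT26} combines optimistic steps, random blocks and variance reduction. It has iteration bounds in terms of a sum of block constants and also locates its gains in the heterogeneous regime; we have not compared its smoothness hypothesis with ours in detail. To our knowledge, no method is known to improve on $n^{3/2}\ell/\mu$ for general nonlinear operators with $\ell$-Lipschitz blocks.

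This raises two questions. Is the complexity of \eqref{eq:prob} governed by the block constants alone, as it is for minimization? If so, can a simple coordinate method attain it?

We answer the first question by showing that
\[
n^{o(1)}\Bigl(n+\frac{1}{\mu}\sum_{i=1}^n\ell_i\Bigr)\log\frac1\eps
\]
queries suffice, and that this is optimal apart from the factor $n^{o(1)}$. The main tool is a stability estimate: the solution of a strongly monotone problem reacts to independent block noise through the constants $\ell_i$, and not through $L$. We apply it recursively, in the spirit of solvers based on repeated sparsification \cite{ST14}.

We answer the second question for unconstrained saddle-point problems. The method takes an optimistic step in one random block, and compares the current value of the block with its value at a random earlier iterate. The delay is spread over all time scales. The method loses only powers of $\log n$. We do not know whether such a polylogarithmic bound holds for the general problem \eqref{eq:prob}.

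Section~\ref{sec:tech} contains the stability estimate. Section~\ref{sec:rbpe} treats problem \eqref{eq:prob} and its accelerated extension. Section~\ref{sec:delay} presents the method with random delays, and Section~\ref{sec:lower} proves the lower bounds.

\section{Technical preliminaries}\label{sec:tech}

Write $x=\sum_iU_ix_i$, where $[U_1\cdots U_n]$ is a permutation matrix and $x_i=U_i^Tx$, so that $G_i=U_i^TG$. All norms are Euclidean unless stated otherwise. We assume that the resolvents $(I+tB_i)^{-1}$, $t>0$, can be computed. The following condition covers the usual notions of block-wise smoothness.

\begin{assumption}\label{as:block}
The operator $G$ is monotone, and there are constants $\ell_i>0$ such that for all $x,y\in\R^N$ and all $i$,
\[
\|G_i(x)-G_i(y)\|^2\le \ell_i\langle G(x)-G(y),x-y\rangle+\ell_i^2\|x-y\|^2 .
\]
We write $S=\sum_{i=1}^n\ell_i$.
\end{assumption}

\begin{lemma}\label{lem:examples}
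A monotone operator $G$ satisfies Assumption~\ref{as:block} in each of the following cases:
\begin{itemize}\itemsep0pt
\item[(a)] each $G_i$ is $\ell_i$-Lipschitz;
\item[(b)] $\|G(x+U_ih)-G(x)\|\le\ell_i\|h\|/8$ for all $x,h,i$;
\item[(c)] $G=\nabla f$ and $\|\nabla_if(x+U_ih)-\nabla_if(x)\|\le\ell_i\|h\|$ for all $x,h,i$.
\end{itemize}
If two operators satisfy the assumption with constants $\ell_i$ and $\ell_i'$, their sum satisfies it with $\ell_i+\ell_i'$. The assumption implies that $G$ is $2S$-Lipschitz.
\end{lemma}

\begin{proof}
Let $a=\|G_i(x)-G_i(y)\|$, $m=\langle G(x)-G(y),x-y\rangle\ge0$ and $r=\|x-y\|$. Case (a) is immediate.

For (b), put $c=\ell_i/8$. Monotonicity at $x$ and $y+U_ih$ gives
\[
\langle G_i(x)-G_i(y),h\rangle\le m+c\|h\|(r+\|h\|).
\]
Taking $h=(G_i(x)-G_i(y))/(4c)$ and using $ar/4\le a^2/(16c)+cr^2/4$ yields $a^2\le8cm+2c^2r^2$.

For (c), the convex function $\psi=f-\langle\nabla f(y),\cdot\rangle$ is minimized at $y$, and a block gradient step from $x$ lowers it by at least $a^2/(2\ell_i)$. Hence $\psi(x)-\psi(y)\ge a^2/(2\ell_i)$. Adding the same inequality with $x$ and $y$ exchanged gives $a^2\le\ell_im$.

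The claim on sums follows from $(a+a')^2\le(\ell_i+\ell_i')(a^2/\ell_i+a'^2/\ell_i')$. Finally, summing the assumption over $i$ shows that $t=\|G(x)-G(y)\|$ satisfies $t^2\le Str+S^2r^2$, so $t\le2Sr$.
\end{proof}

Case (c) is the assumption of \cite{Nes12,RT14,LX15}. We call an operator $A$ \emph{$\sigma$-admissible}, for $\sigma>0$, if
\begin{equation}\label{eq:adm}
A(x)=B(x-s)+\sigma'x-c
\end{equation}
for some $s,c\in\R^N$ and $\sigma'\ge\sigma$. Such an $A$ is maximal monotone and $\sigma$-strongly monotone. Therefore $A^{-1}$ is a $1/\sigma$-Lipschitz map on $\R^N$, and $G+A$ has a unique zero $x_A$ (see \cite{BC17}). Define
\[
T_A(z)=A^{-1}(-G(z)).
\]
Block $i$ of $T_A(z)$ is obtained from $G_i(z)$, $s_i$ and $c_i$ by one resolvent of $B_i$. Since $T_A(x_A)=x_A$,
\begin{equation}\label{eq:base}
\|T_A(z)-x_A\|\le\frac{2S}{\sigma}\|z-x_A\| .
\end{equation}

The next lemma is the stability estimate. Its proof is a leave-one-out argument of the kind used in learning theory \cite{BE02}.

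\begin{lemma}\label{lem:noise}
Let $A$ be $\sigma$-admissible. For $\eta\in\R^N$, let $x^\eta$ be the solution of $0\in G(x+\eta)+A(x)$. Suppose that $\eta$ is random with independent, bounded, mean-zero blocks, and that $\eta_i=0$ whenever $\ell_i>\sigma$. Then
\[
\bE\|x^\eta-x_A\|^2\le\frac3\sigma\sum_{i=1}^n\ell_i\,\bE\|\eta_i\|^2 .
\]
\end{lemma}

\begin{proof}
Put $z^\eta=x^\eta+\eta$ and $g^\eta=G(z^\eta)$, so that $-g^\eta\in A(x^\eta)$. For any two shifts $\eta,\eta'$, strong monotonicity of $A$ gives
\begin{equation}\label{eq:twoshifts}
\sigma\|x^\eta-x^{\eta'}\|^2+m\le\langle g^\eta-g^{\eta'},\eta-\eta'\rangle,
\qquad m:=\langle g^\eta-g^{\eta'},z^\eta-z^{\eta'}\rangle\ge0 .
\end{equation}
Suppose that $\eta$ and $\eta'$ differ only in a block $i$ with $\ell_i\le\sigma$. Let $a=\|g_i^\eta-g_i^{\eta'}\|$ and $b=\|\eta_i-\eta_i'\|$. By Assumption~\ref{as:block} and \eqref{eq:twoshifts},
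\[
a^2\le\ell_im+2\ell_i^2\|x^\eta-x^{\eta'}\|^2+2\ell_i^2b^2\le2\ell_iab+2\ell_i^2b^2 ,
\]
and hence $a\le3\ell_ib$.

Let $\eta^{(i)}$ be $\eta$ with block $i$ set to zero. It is independent of $\eta_i$, and $\bE\eta_i=0$. Using \eqref{eq:twoshifts} with $\eta'=0$, we obtain
\[
\sigma\bE\|x^\eta-x_A\|^2\le\sum_i\bE\langle g_i^\eta,\eta_i\rangle
=\sum_i\bE\langle g_i^\eta-g_i^{\eta^{(i)}},\eta_i\rangle\le3\sum_i\ell_i\bE\|\eta_i\|^2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:sparse}
Let $A$ be $\sigma$-admissible, $d\in\R^N$, $\delta\in(0,1]$ and $q_i=\min\{1,3\ell_i/(\sigma\delta^2)\}$. Independently for each $i$, let $\hat d_i=d_i/q_i$ with probability $q_i$, and $\hat d_i=0$ otherwise. Then $\eta=\hat d-d$ satisfies $\bE\|x^\eta-x_A\|^2\le\delta^2\|d\|^2$.
\end{corollary}

\begin{proof}
If $q_i=1$, then $\eta_i=0$. Otherwise $\ell_i<\sigma$ and $\bE\|\eta_i\|^2\le\|d_i\|^2/q_i$.
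\end{proof}

\section{Randomized block proximal extragradient method}\label{sec:rbpe}

In this section we solve problem \eqref{eq:prob} under Assumption~\ref{as:block}. We write
\[
\gamma=\sqrt{\log(n+2)\,\log\log(n+2)},\qquad \omega(n)=e^{C\gamma}=n^{o(1)},
\]
where $C$ is an absolute constant that may increase from one statement to the next.

\subsection{Computing a resolvent}

The subroutine below approximates $x_A$. It returns a point $z$ for which $T_A(z)$ is close to $x_A$. The point $z$ itself may be far from $x_A$. What matters is that any block of $T_A(z)$ can later be recovered with one query. The parameters are
\[
K=\lceil e^\gamma\rceil\ge2,\qquad \delta=\frac1{192K^3},\qquad M=1+\lceil2K\log(48K^2)\rceil .
\]

\begin{center}
\begin{boxedminipage}{0.92\textwidth}
\vspace{1ex}
\centerline{\textbf{Algorithm:} Solve$(A,\sigma,z^0)$}
\vspace{1ex}
If $\sigma\ge16KS$, return $z^0$. Otherwise set $y^0=z^0$ and repeat for $k=1,\ldots,M$:
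\begin{enumerate}\itemsep0pt
\item Define $A^k(x)=A(x)+K\sigma(x-y^{k-1})$.
\item Include each $i$ in a set $I$ independently with probability $q_i=\min\{1,3\ell_i/(K\sigma\delta^2)\}$, and compute
\[
\textstyle \hat y=z^0+\sum_{i\in I}q_i^{-1}U_i(y_i^{k-1}-z_i^0).
\]
\item With $\eta=\hat y-y^{k-1}$, compute $z^k=\mathrm{Solve}(A^k(\cdot-\eta),K\sigma,\hat y)$.
\item Define $y^k=T_{A^k}(z^k)$.
\end{enumerate}
Return $z^M$.
\vspace{1ex}
\end{boxedminipage}
\end{center}

Only the points $z^0$, $\hat y$ and $z^k$ are stored. The vectors $y^k$ and $\eta$, and the vectors $s,c$ that describe the operators in \eqref{eq:adm}, are never formed. When Step~2 needs $y_i^{k-1}$, we query $G_i$ at the points $z^1,z^2,\ldots$ obtained so far by the current call and by its ancestors. We then replay their formulas in block $i$ alone, which is possible because $B$ is separable. A completed call leaves behind only its output, since Step~4 uses nothing else from it.

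\begin{lemma}\label{lem:solve}
Let $A$ be $\sigma$-admissible. The output $z$ of $\mathrm{Solve}(A,\sigma,z^0)$ satisfies
\begin{equation}\label{eq:solve}
\bigl(\bE\|T_A(z)-x_A\|^2\bigr)^{1/2}\le\frac1{8K}\|z^0-x_A\| .
\end{equation}
If $A$ is given explicitly and $\sigma\ge S/n$, the expected number of queries is at most $\omega(n)\,n$.
\end{lemma}

\begin{proof}
We prove \eqref{eq:solve} by induction on the height of the recursion. If $\sigma\ge16KS$, it follows from \eqref{eq:base}.

Otherwise, condition on everything before iteration $k$, and write $y=y^{k-1}$ and $p=x_{A^k}$. The point $p$ is a resolvent of the $\sigma$-strongly monotone operator $G+A$ evaluated at $y$. Hence
\begin{equation}\label{eq:ppm}
\|p-x_A\|\le\frac K{K+1}\|y-x_A\|,\qquad\|y-p\|\le\|y-x_A\| .
\end{equation}
Let $p^\eta$ solve $0\in G(x+\eta)+A^k(x)$. The operator $A'=A^k(\cdot-\eta)$ is $K\sigma$-admissible, and
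\[
x_{A'}=p^\eta+\eta,\qquad T_{A'}(z^k)=y^k+\eta,\qquad \hat y=y+\eta .
\]
The induction hypothesis thus gives $\bE[\|y^k-p^\eta\|^2\mid\eta]\le(8K)^{-2}\|y-p^\eta\|^2$. Corollary~\ref{cor:sparse} gives $\bE\|p^\eta-p\|^2\le\delta^2\|y-z^0\|^2$. By Minkowski's inequality,
\[
\bigl(\bE\|y^k-p\|^2\bigr)^{1/2}\le\frac1{8K}\|y-p\|+2\delta\|y-z^0\| .
\]
Now remove the conditioning and let $r_k=(\bE\|y^k-x_A\|^2)^{1/2}$. By \eqref{eq:ppm},
\[
r_k\le\Bigl(\frac K{K+1}+\frac1{8K}+2\delta\Bigr)r_{k-1}+2\delta r_0\le\Bigl(1-\frac1{2K}\Bigr)r_{k-1}+2\delta r_0 .
\]
Therefore $r_k\le(e^{-k/(2K)}+4K\delta)r_0$, and both $r_{M-1}$ and $r_M$ are at most $r_0/(24K^2)$.

By the definition of $y^M$, we have $y^M=A^{-1}\bigl(-G(z^M)-K\sigma(y^M-y^{M-1})\bigr)$. It follows that $\|T_A(z^M)-y^M\|\le K\|y^M-y^{M-1}\|$. The left side of \eqref{eq:solve} is then at most $(K+1)r_M+Kr_{M-1}\le r_0/(8K)$.

We next count queries. Since $\sigma\ge S/n$, the recursion has at most $H\le2+\log_K(16n)$ levels that perform iterations. A block sampled in Step~2 costs at most $HM$ queries. Level $j=0,\ldots,H-1$ executes Step~2 a total of $M^{j+1}$ times, each time with $\bE|I|\le3S/(K^{j+1}\sigma\delta^2)$. The expected total is at most
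\[
3H^2M\delta^{-2}(M/K)^H\,n .
\]
Here $H^2M\delta^{-2}=e^{O(\gamma)}$. Also $M/K=O(\log K)$, so $H\log(M/K)=O(\gamma)$.
\end{proof}

\subsection{Convergence rate of expected values}

We insert the subroutine into the hybrid proximal extragradient scheme of \cite{SS99,MS10}. Let $\mu\ge0$ be a strong monotonicity constant of $G+B$.

\begin{center}
\begin{boxedminipage}{0.92\textwidth}
\vspace{1ex}
\centerline{\textbf{Algorithm:} RBPE$(x^0)$}
\vspace{1ex}
Set $\sigma=\max\{\mu,S/n\}$ and repeat for $k=0,1,2,\ldots$
\begin{enumerate}\itemsep0pt
\item Set $A(x)=B(x)+\sigma(x-x^k)$ and $w=x^k$.
\item Repeat $\lceil\log_{16}(24n)\rceil$ times: $w\leftarrow T_A(\mathrm{Solve}(A,\sigma,w))$.
\item Let $\bar x^k$ solve $0\in G(w)+2S(x-w)+A(x)$.
\item Set $e^k=G(\bar x^k)-G(w)-2S(\bar x^k-w)$ and $x^{k+1}=\bar x^k-e^k/\sigma$.
\end{enumerate}
\end{boxedminipage}
\end{center}

For merely monotone problems we use the restricted gap function
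\[
\mathrm{Gap}_R(x)=\sup\bigl\{\langle v,x-u\rangle:\ v\in G(u)+B(u),\ \|u-x^0\|\le R\bigr\},
\]
where $R$ is large enough for the set to be nonempty.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:block} hold. Each iteration of RBPE makes at most $\omega(n)\,n$ queries in expectation, and the following statements hold.
\begin{itemize}
\item[(i)] If $\mu>0$ and $\xs$ solves \eqref{eq:prob}, then $\bE\|x^k-\xs\|^2\le(1+\mu/\sigma)^{-k}\|x^0-\xs\|^2$. Hence, for $\eps\in(0,1/2]$, the expected squared distance is reduced by the factor $\eps$ after an expected number of queries at most
\[
\omega(n)\Bigl(n+\frac S\mu\Bigr)\log\frac1\eps .
\]
\item[(ii)] If $\mu=0$, then $\hat x^k=\frac1k\sum_{j<k}\bar x^j$ satisfies $\bE\,\mathrm{Gap}_R(\hat x^k)\le SR^2/(2nk)$. Hence the expected gap is at most $\eps$ after an expected number of queries at most
\[
\omega(n)\Bigl(n+\frac{SR^2}\eps\Bigr).
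\]
\end{itemize}
\end{theorem}

\begin{proof}
The cost of an iteration follows from Lemma~\ref{lem:solve}, because each full evaluation of $G$ takes $n$ queries.

Condition on $x^k$, and let $p=x_A$ and $r=\|x^k-p\|$. Since $8K\ge16$, Lemma~\ref{lem:solve} shows that $(\bE\|w-p\|^2)^{1/2}\le r/(24n)$ after Step~2. The point $p$ solves the inclusion of Step~3 when $w$ is replaced by $p$. The map $G-2SI$ is $4S$-Lipschitz, and $2SI+A$ is $2S$-strongly monotone. Hence
\[
\|\bar x^k-p\|\le2\|w-p\|,\qquad\|e^k\|\le4S\|\bar x^k-w\|\le12n\sigma\|w-p\| .
\]
Thus $\bE\|e^k\|^2\le\sigma^2r^2/4$ and $\bE\|\bar x^k-x^k\|^2\ge(11/12)^2r^2$. In particular,
\begin{equation}\label{eq:rel}
3\,\bE\|e^k\|^2/\sigma^2\le\bE\|\bar x^k-x^k\|^2 .
\end{equation}

By Step~3, the vector $g^k=e^k-\sigma(\bar x^k-x^k)$ belongs to $(G+B)(\bar x^k)$, and $x^{k+1}=x^k-g^k/\sigma$. For every $u$ we therefore have
\begin{equation}\label{eq:hpe}
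\|x^{k+1}-u\|^2=\|x^k-u\|^2-\frac2\sigma\langle g^k,\bar x^k-u\rangle+\frac{\|e^k\|^2}{\sigma^2}-\|\bar x^k-x^k\|^2 .
\end{equation}

(i) Take $u=\xs$. Strong monotonicity gives
\[
2\langle g^k,\bar x^k-\xs\rangle\ge2\mu\|\bar x^k-\xs\|^2\ge\mu\|x^{k+1}-\xs\|^2-2\mu\|e^k\|^2/\sigma^2 .
\]
Combining this with \eqref{eq:hpe}, \eqref{eq:rel} and $\mu\le\sigma$ yields $(1+\mu/\sigma)\bE\|x^{k+1}-\xs\|^2\le\bE\|x^k-\xs\|^2$. The query bound follows from $n\sigma/\mu\le n+S/\mu$.

(ii) For $v\in(G+B)(u)$, monotonicity gives $\langle v,\bar x^j-u\rangle\le\langle g^j,\bar x^j-u\rangle$. Summing \eqref{eq:hpe} and taking the supremum over $(u,v)$, we obtain
\[
\frac{2k}\sigma\,\mathrm{Gap}_R(\hat x^k)\le R^2+\sum_{j<k}\Bigl(\frac{\|e^j\|^2}{\sigma^2}-\|\bar x^j-x^j\|^2\Bigr).
\]
By \eqref{eq:rel}, the sum has nonpositive expectation.
\end{proof}

We compare Theorem~\ref{thm:main} with earlier bounds, taking $\ell_i$ to be the Lipschitz constant of $G_i$.
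\begin{itemize}
\item The extragradient method has $nL$ in place of $S$. Since $\ell_i\le L$, we always have $S\le nL$. The ratio $nL/S$ can be $\sqrt n$ for equal constants, and of order $n$ when one block dominates.
\item The bounds of \cite{AM22} and \cite{Dia24} have $\sqrt n\,S$ and $(\sum_i\sqrt{\ell_i})^2$ in place of $S$. For equal constants they are larger by the factors $\sqrt n$ and $n$.
\item For example, take scalar blocks and a convex--concave function whose second partial derivatives are bounded by one. Then $\ell_i\le\sqrt n$, while $L$ may be of order $n$. The number of partial derivatives needed to halve the error falls from $n^2/\mu$ to $n^{3/2+o(1)}/\mu$.
\end{itemize}

\subsection{Acceleration}

We now add a gradient to the operator and consider
\begin{equation}\label{eq:mixed}
0\in\nabla f(x)+G(x)+B(x).
\end{equation}
Here $f$ is convex and satisfies Lemma~\ref{lem:examples}(c) with constants $L_i$, and a query returns either $\nabla_if$ or $G_i$ at a point. We use an implicit form of the averaging in accelerated mirror-prox methods \cite{CLO17}.

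\begin{theorem}\label{thm:acc}
Let $G$ satisfy Assumption~\ref{as:block}, let $G+B$ be $\mu$-strongly monotone with $\mu>0$, and let $\xs$ solve \eqref{eq:mixed}. Put $\Lambda=\sum_iL_i$ and $\chi=3+\Lambda/\mu$. For $\eps\in(0,1)$, a point $x$ with $\bE\|x-\xs\|^2\le\eps\|x^0-\xs\|^2$ can be computed with an expected number of queries at most
\[
\omega(n)\Bigl(n+\sqrt{\frac{n\Lambda}\mu}+\frac S\mu\Bigr)\log\chi\,\log\frac\chi\eps .
\]
\end{theorem}

\begin{proof}
Let $\theta=\min\{1,\sqrt{n\mu/\Lambda}\}$ and start from $u=y=x^0$. Given $(u,y)$, let $p$ solve
\[
0\in\nabla f((1-\theta)u+\theta p)+G(p)+B(p)+\frac\mu\theta(p-y).
\]
By Lemma~\ref{lem:examples}, this is a problem of the form \eqref{eq:prob} with block constants $\theta L_i+\ell_i$ and strong monotonicity constant $\mu/\theta$. Run RBPE from $y$ to obtain $y^+$ with
\begin{equation}\label{eq:inner}
\bE\|y^+-p\|^2\le\frac\theta{16n}\|y-p\|^2,
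\end{equation}
and set $u^+=(1-\theta)u+\theta y^+$. Since $\theta^2\Lambda\le n\mu$, this step costs at most $\omega(n)(n+\theta S/\mu)\log\chi$ queries in expectation.

Define
\[
D(u)=f(u)-f(\xs)-\langle\nabla f(\xs),u-\xs\rangle,\qquad V(u,y)=D(u)+(1+2\theta)\frac\mu2\|y-\xs\|^2,
\]
and let $u'=(1-\theta)u+\theta p$. Convexity of $D$ and strong monotonicity of $G+B$ give
\[
D(u')-(1-\theta)D(u)\le\theta\langle\nabla D(u'),p-\xs\rangle\le\mu\langle y-p,p-\xs\rangle-\theta\mu\|p-\xs\|^2 .
\]
Expanding the last inner product yields
\[
V(u',p)+\frac\mu2\|y-p\|^2\le(1-\theta)D(u)+\frac\mu2\|y-\xs\|^2\le\frac{V(u,y)}{1+\theta}.
\]
The gradient of $f$ is $\Lambda$-Lipschitz \cite[Lemma~2]{Nes12} and $D\ge0$. Hence $\sqrt{D(u'+e)}\le\sqrt{D(u')}+\sqrt{\Lambda/2}\,\|e\|$ for all $e$. Young's inequality then gives
\[
V(u^+,y^+)\le\Bigl(1+\frac\theta3\Bigr)V(u',p)+\frac4\theta\cdot\frac{\Lambda\theta^2+3\mu}2\|y^+-p\|^2 .
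\]
By \eqref{eq:inner}, the last term has expectation at most $\frac\mu2\|y-p\|^2$. Therefore $\bE V(u^+,y^+)\le(1-\theta/3)V(u,y)$. Initially $V\le\frac\mu2\chi\|x^0-\xs\|^2$, so $\lceil(3/\theta)\log(\chi/\eps)\rceil$ steps suffice.
\end{proof}

\begin{remark}
For $G=0$, and after scaling the blocks so that $L_i=1$, the leading factor in Theorem~\ref{thm:acc} is $n+n/\sqrt\mu$. Up to $\omega(n)$ and logarithms, this is the accelerated rate of \cite{Nes12,LX15,LLX15}. The cost of the potential part and the cost of the monotone part thus add.
\end{remark}

\section{Optimistic coordinate method with random delays}\label{sec:delay}

In this section we consider the unconstrained problem
\[
\min_u\max_v\ \cL(u,v),
\]
where $\cL$ is differentiable, convex in $u$ and concave in $v$, and has a saddle point $\xs$. We write $x=(u,v)$ and $G=(\nabla_u\cL,-\nabla_v\cL)$. Each block lies within $u$ or within $v$, and each $G_i$ is assumed to be $\ell$-Lipschitz. Let $J$ be the smallest positive integer with $2^J\ge64nJ$. Then
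\begin{equation}\label{eq:J}
J\ge10,\qquad2^J\le128nJ,\qquad J=O(\log(n+1)).
\end{equation}

\begin{center}
\begin{boxedminipage}{0.92\textwidth}
\vspace{1ex}
\centerline{\textbf{Algorithm:} OCRD$(x^0)$}
\vspace{1ex}
Set $h=10^{-5}/(\ell J^3)$ and repeat for $t=0,1,2,\ldots$
\begin{enumerate}\itemsep0pt
\item Choose $i\in\{1,\ldots,n\}$ and $j\in\{1,\ldots,J\}$ independently and uniformly.
\item Choose a delay $\tau\in\{1,2,\ldots\}$ from the geometric distribution with mean $2^j$.
\item Update
\[
x^{t+1}=x^t-h\,U_i\bigl(2G_i(x^t)-G_i(x^{t-\tau})\bigr),
\]
where $G_i(x^{t-\tau})$ is read as $0$ if $\tau>t$.
\end{enumerate}
\end{boxedminipage}
\end{center}

An iteration makes at most two queries and changes one block, so the earlier iterates can be kept as a log of block updates. With one block and $\tau\equiv1$, the update is the optimistic step of \cite{Pop80,MT20}. We state the result now and prove it in Subsection~\ref{sec:proof}.

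\begin{theorem}\label{thm:delay}
Let $\Phi(x)=\|x-\xs\|^2+\|G(x)\|^2/\ell^2$. For every $T\ge1$, the iterates of OCRD satisfy
\begin{equation}\label{eq:delay}
\frac1T\sum_{t=0}^{T-1}\bE\Bigl[\langle G(x^t),x^t-\xs\rangle+h\|G(x^t)\|^2\Bigr]\le\frac{n}{hT}\,\Phi(x^0).
\end{equation}
Suppose in addition that $G$ is $\mu$-strongly monotone. Restart the method, after every $T=\lceil2n/(h\min\{\mu,h\ell^2\})\rceil$ iterations, from one of $x^0,\ldots,x^{T-1}$ chosen uniformly. Then for $\eps\in(0,1/2]$ the expected squared distance to $\xs$ is reduced by the factor $\eps$ after
\[
O\Bigl(n\Bigl(J^6+J^3\frac\ell\mu\Bigr)\log\frac n\eps\Bigr)\ \text{queries}.
\]
\end{theorem}

\begin{itemize}
\item The step size in each block is $1/\ell$ up to logarithms and a constant, which we have not optimized. It does not involve the global constant $L$.
\item Without strong monotonicity, \eqref{eq:delay} gives a squared residual of order $nJ^6\ell^2\Phi(x^0)/T$ at a random iterate. The corresponding extragradient bound after $T$ queries is of order $nL^2\|x^0-\xs\|^2/T$.
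\end{itemize}

\subsection{Monotonicity along a noisy trajectory}

Sampling a block injects noise of size $\|G(x^t)\|$, whereas extrapolation over a delay $\tau$ dissipates only the part of $G(x^t)$ that varies slowly on that time scale. We will control the remaining part by comparing the trajectory with its own time shifts. This is the idea behind the multipliers of Zames and Falb \cite{ZF68}. It requires monotonicity to survive when the noise is removed from the displacement.

Write $\|e\|_1=\sum_i\|e_i\|$. For a block vector $b$, the function
\[
x\mapsto\cL(x+U_ib)-\cL(x)=\int_0^1\langle\nabla_i\cL(x+sU_ib),b\rangle\,ds
\]
is $\ell\|b\|$-Lipschitz, so its gradient has norm at most $\ell\|b\|$. Changing one block at a time gives
\begin{equation}\label{eq:col}
\|\nabla\cL(x+e)-\nabla\cL(x)\|\le\ell\|e\|_1,\qquad
|\cL(x+e)-\cL(x)-\langle\nabla\cL(x),e\rangle|\le\frac\ell2\|e\|_1^2 .
\end{equation}

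\begin{lemma}\label{lem:mart}
Let $x$ be fixed. Let $d_1,\ldots,d_m$ be bounded adapted random vectors, each supported on one (random) block, and let $\bar d_r$ be the conditional mean of $d_r$ given the past. Put $x^+=x+\sum_rd_r$ and $\Delta=\sum_r\bar d_r$. Then for every $\sigma>0$,
\[
\bE\langle G(x^+)-G(x),\Delta\rangle\ge-\frac\sigma2\bE\|\Delta\|^2-4\Bigl(\ell+\frac{\ell^2}\sigma\Bigr)\sum_r\bE\|d_r\|^2 .
\]
\end{lemma}

\begin{proof}
After subtracting an affine function from $\cL$, we may assume that $\cL(x)=0$ and $G(x)=0$. Define
\[
W(\xi)=\min_p\Bigl\{\cL(x+\xi+(p,0))+\frac\sigma2\|p\|^2\Bigr\},\quad
W'(\xi)=\max_q\Bigl\{\cL(x+\xi+(0,q))-\frac\sigma2\|q\|^2\Bigr\}.
\]
Then $W(0)=W'(0)=0$. Let $c=\ell+\ell^2/\sigma$.

Fix $\xi$, let $p^*$ attain the minimum, and put $y=x+\xi+(p^*,0)$, so that $\nabla_u\cL(y)=-\sigma p^*$. For all $e$ and $p$, convexity in $u$ at the point $y+e$ gives
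\begin{align*}
\cL(x+\xi+e+(p,0))+\frac\sigma2\|p\|^2\ \ge\ &\cL(y+e)+\frac\sigma2\|p^*\|^2\\
&+\langle\nabla_u\cL(y+e)-\nabla_u\cL(y),p-p^*\rangle+\frac\sigma2\|p-p^*\|^2 .
\end{align*}
Minimizing over $p$ and using \eqref{eq:col}, we obtain
\[
W(\xi+e)\ge W(\xi)+\langle\nabla\cL(y),e\rangle-\frac c2\|e\|_1^2 .
\]
Apply this successively to the martingale increments $e=d_r-\bar d_r$. They satisfy $\bE\|e\|_1^2\le4\bE\|d_r\|_1^2=4\bE\|d_r\|^2$. For $\xi=\sum_r(d_r-\bar d_r)$ we get $\bE W(\xi)\ge-2c\sum_r\bE\|d_r\|^2$. Symmetrically, $\bE W'(\xi)\le2c\sum_r\bE\|d_r\|^2$.

Finally, $x^+=x+\xi+\Delta$. Convexity and concavity at $x^+$ give
\[
\langle G(x^+),\Delta\rangle\ge\cL(x+\xi+(\Delta_u,0))-\cL(x+\xi+(0,\Delta_v))\ge W(\xi)-W'(\xi)-\frac\sigma2\|\Delta\|^2 .
\]
Taking expectations completes the proof.
\end{proof}

In the rest of this section, sequences $b=(b_t)$ of random vectors vanish for $t<0$. We fix $T$ and write
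\[
\langle b,b'\rangle_T=\sum_{t<T}\bE\langle b_t,b_t'\rangle,\qquad\|b\|_T^2=\langle b,b\rangle_T .
\]
Let $(Zb)_t=b_{t-1}$ be the delay operator. For $j\ge1$ let
\[
P_j=\sum_{\tau\ge1}2^{-j}(1-2^{-j})^{\tau-1}Z^\tau
\]
be the average of $Z^\tau$ over a geometric delay with mean $2^j$, and let $P_0=I$. These operators commute and do not increase $\|\cdot\|_T$. For $j\ge1$ they satisfy
\begin{equation}\label{eq:ema}
(P_jb)_{t+1}=(P_jb)_t+2^{-j}\bigl(b_t-(P_jb)_t\bigr).
\end{equation}
Define
\begin{equation}\label{eq:K}
(\cK b)_t=\sum_{s<t}\Bigl(2b_s-\frac1J\sum_{j=1}^J(P_jb)_s\Bigr)=\sum_{s<t}b_s+\frac1J\sum_{j=1}^J2^j(P_jb)_t ,
\end{equation}
where the second equality follows by summing \eqref{eq:ema}.

\begin{lemma}\label{lem:passive}
For every sequence $b$ and every $1\le j\le J$,
\begin{align}
2^j\langle b,P_jb\rangle_T&\ge2^j\|P_jb\|_T^2-2\|b\|_T^2,\label{eq:pass1}\\
\langle b,\cK b\rangle_T&\ge\frac{2^j}J\|P_jb\|_T^2-\frac52\|b\|_T^2,\label{eq:pass2}\\
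P_j-P_{j+1}&=\tfrac12P_j(I-P_{j+1}).\label{eq:tele}
\end{align}
\end{lemma}

\begin{proof}
Let $p=P_jb$ and $\alpha=2^{-j}$. Squaring \eqref{eq:ema} and summing over $t<T$ gives
\[
0\le\bE\|p_T\|^2=2\alpha\langle p,b-p\rangle_T+\alpha^2\|b-p\|_T^2 .
\]
Since $\|b-p\|_T\le2\|b\|_T$, this proves \eqref{eq:pass1}. Inequality \eqref{eq:pass2} follows from \eqref{eq:K}, from \eqref{eq:pass1} for all indices, and from $\sum_{t<T}\langle b_t,\sum_{s<t}b_s\rangle\ge-\frac12\sum_{t<T}\|b_t\|^2$. As formal power series in $Z$, we have $P_j=\alpha Z/(1-(1-\alpha)Z)$. Hence $P_{j+1}=\frac12(I+P_{j+1})P_j$, which is \eqref{eq:tele}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:delay}}\label{sec:proof}

Put $g_t=G(x^t)$ for $t\ge0$, and let $a=h/n$ and $\kappa=h\ell=10^{-5}J^{-3}$. Let $d_t=x^{t+1}-x^t$, and let $\bar d_t$ be its conditional mean given the past. Each of these variables takes finitely many values. By the definition of the method,
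\begin{equation}\label{eq:steps}
\sum_{s<t}\bar d_s=-a(\cK g)_t,\qquad\|\bar d\|_T\le3a\|g\|_T,\qquad\|d\|_T^2\le9na^2\|g\|_T^2 .
\end{equation}

We first compare the trajectory with its shift by a fixed $\tau\ge1$. Let
\[
b=(I-Z^\tau)g,\qquad\Delta_t=\sum_{s=t-\tau}^{t-1}\bar d_s=-a(\cK b)_t .
\]
Then $\|\Delta\|_T\le3a\tau\|g\|_T$. Apply Lemma~\ref{lem:mart} conditionally, between the times $\max\{t-\tau,0\}$ and $t$. For the at most $\tau$ indices $0\le t<\tau$ we have $b_t=(g_t-g_0)+g_0$, and there we also use $\langle g_0,\Delta_t\rangle\ge-\frac\sigma2\|\Delta_t\|^2-\frac1{2\sigma}\|g_0\|^2$. Summing over $t$ gives
\[
a\langle b,\cK b\rangle_T\le\sigma\|\Delta\|_T^2+4\Bigl(\ell+\frac{\ell^2}\sigma\Bigr)\tau\|d\|_T^2+\frac\tau{2\sigma}\|g_0\|^2 .
\]
With $\sigma=\kappa/(a\tau)$ and \eqref{eq:steps}, this becomes
\[
\langle b,\cK b\rangle_T\le\kappa\Bigl(45\tau+\frac{36\tau^2}n\Bigr)\|g\|_T^2+\frac{\tau^2}{2\kappa}\|g_0\|^2 .
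\]
Moreover, \eqref{eq:col} gives $\|b\|_T\le\ell\tau\|d\|_T+\sqrt\tau\|g_0\|$, and so
\begin{equation}\label{eq:b}
\|b\|_T^2\le\frac{18\kappa^2\tau^2}n\|g\|_T^2+2\tau\|g_0\|^2 .
\end{equation}
Combining the last two bounds with \eqref{eq:pass2}, we obtain for $1\le j\le J$
\begin{equation}\label{eq:lag}
\frac{2^j}J\|P_j(I-Z^\tau)g\|_T^2\le81\kappa\Bigl(\tau+\frac{\tau^2}n\Bigr)\|g\|_T^2+\frac{6\tau^2}\kappa\|g_0\|^2 .
\end{equation}

Next we bound $g$ by its slowest average $P_Jg$. Average \eqref{eq:lag} over a geometric $\tau$ with mean $2^{j+1}$, for which $\bE\tau^2\le8\cdot4^j$. By \eqref{eq:tele} and Jensen's inequality,
\[
\|(P_j-P_{j+1})g\|_T^2\le162J\kappa\Bigl(1+\frac{2^j}n\Bigr)\|g\|_T^2+\frac{12J\,2^j}\kappa\|g_0\|^2 .
\]
The same bound holds for $j=0$, by averaging \eqref{eq:b} over a geometric $\tau$ with mean $2$. By \eqref{eq:J},
\[
\sum_{j=0}^{J-1}2^{j/2}\le2.5\sqrt{128nJ},\qquad\sum_{j=0}^{J-1}\sqrt{1+2^j/n}\le10J .
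\]
The triangle inequality therefore gives
\[
\|g-P_Jg\|_T\le\sqrt{16200\,\kappa J^3}\,\|g\|_T+100J\sqrt{n/\kappa}\,\|g_0\| .
\]
The first coefficient is below $1/2$. Consequently,
\begin{equation}\label{eq:slow}
\|g\|_T^2\le8\|P_Jg\|_T^2+8\cdot10^4\,\frac{nJ^2}\kappa\|g_0\|^2 .
\end{equation}

We now compare the trajectory with $\xs$. Let
\[
w^t=x^t+\frac aJ\sum_{j=1}^J2^j(P_jg)_t .
\]
By \eqref{eq:K} and \eqref{eq:steps}, we have $w^0=x^0$ and $w^{t+1}=w^t-ag_t+(d_t-\bar d_t)$. Expanding $\bE\|w^{t+1}-\xs\|^2$ and summing over $t<T$ yields
\[
a\sum_{t<T}\bE\langle g_t,w^t-\xs\rangle\le\frac12\|x^0-\xs\|^2+\frac{1+9n}2a^2\|g\|_T^2 .
\]
By \eqref{eq:pass1} and $2^J\ge64nJ$,
\[
\sum_{t<T}\bE\langle g_t,w^t-x^t\rangle\ge64na\|P_Jg\|_T^2-2a\|g\|_T^2 .
\]
Hence
\[
a\sum_{t<T}\bE\langle g_t,x^t-\xs\rangle+64na^2\|P_Jg\|_T^2\le\frac12\|x^0-\xs\|^2+7na^2\|g\|_T^2 .
\]
Inserting \eqref{eq:slow} and using $na=h=\kappa/\ell$, we conclude that
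\[
a\sum_{t<T}\bE\langle g_t,x^t-\xs\rangle+ah\|g\|_T^2\le\frac12\|x^0-\xs\|^2+\frac{6.4}J\cdot\frac{\|g_0\|^2}{\ell^2}\le\Phi(x^0).
\]
This is \eqref{eq:delay}.

If $G$ is $\mu$-strongly monotone, the bracket in \eqref{eq:delay} is at least $\min\{\mu,h\ell^2\}\Phi(x^t)$. Each restart therefore halves $\bE\Phi$. Since $G$ is $\sqrt n\,\ell$-Lipschitz, $\Phi(x^0)\le(n+1)\|x^0-\xs\|^2$, and the query bound follows. \qed

\section{Lower complexity bounds}\label{sec:lower}

We finish by showing that Theorem~\ref{thm:main}(i) is nearly optimal, and that block queries are essential for it. The proof uses the standard technique of hiding a chain in a random basis \cite{NY83,WS16}. It needs blocks of large dimension. Methods may be randomized and may query any points, and we take $B=0$ and $x^0=0$.

\begin{theorem}\label{thm:lower}
Let $\mu>0$, $\ell_i>\mu$ and $Q\ge1$, and let the block dimensions be sufficiently large. Consider the class of $\mu$-strongly monotone operators $G$ with $\ell_i$-Lipschitz blocks $G_i$ and with $\|\xs\|\le1$.
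\begin{itemize}
\item[(i)] If a method makes at most $Q$ queries in expectation on each instance, then on some instance its output $\bar x$ satisfies
\[
\bE\|\bar x-\xs\|^2\ge\frac18\exp\Bigl(-\frac{8\mu Q}{\sum_i(\ell_i-\mu)}\Bigr).
\]
\item[(ii)] Let all $\ell_i$ equal $\ell$. If a method only evaluates the full operator, at most $Q$ times in expectation, then on some instance
\[
\bE\|\bar x-\xs\|^2\ge\frac18\exp\Bigl(-\frac{8\mu Q}{\sqrt n\,(\ell-\mu)}\Bigr).
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) Put
\[
S'=\sum_i(\ell_i-\mu),\qquad w_i=\frac{\ell_i-\mu}{S'},\qquad\alpha_i=\frac{\ell_i-\mu}{\ell_i+\mu},\qquad b_i=\frac{\sqrt{w_i(1-\alpha_i^2)}}{\alpha_i}.
\]
Fix $m>2Q$ and $\delta>0$, and let $\varphi(s)=\max\{s-\delta,0\}$. Let $\Pi$ denote projection onto the unit ball. In each block, of dimension at least $d$, draw an independent uniformly random orthonormal system $u_1^i,\ldots,u_m^i$. Define
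\[
G_i(x)=\frac{\ell_i+\mu}2\bigl(x_i-\alpha_iN_i(x_i)\bigr),\qquad
N_i(y)=b_iu_1^i+\sum_{t=1}^{m-1}\varphi(\langle u_t^i,\Pi y\rangle)\,u_{t+1}^i .
\]
Each $N_i$ is nonexpansive, so $G$ is $\mu$-strongly monotone and $G_i$ is $\ell_i$-Lipschitz. The solution is $\xs_i=\sum_tc_t^iu_t^i$, where $c_1^i=\alpha_ib_i$ and $c_{t+1}^i=\alpha_i\varphi(c_t^i)$. Indeed, $0\le c_t^i\le\alpha_i^tb_i$, so $\|\xs_i\|^2\le w_i$ and $\|\xs\|\le1$. As $\delta\to0$ we have $c_t^i\to\alpha_i^tb_i$. We can thus choose $m$ large and then $\delta$ small so that
\begin{equation}\label{eq:tail}
\sum_{k<t\le m}\varphi(c_t^i)^2\ge\frac12w_i\alpha_i^{2k}\qquad\text{for all }i\text{ and all integers }0\le k\le2Q .
\end{equation}

Stop the method, with output $0$, if it is about to exceed $2Q$ queries. By Markov's inequality this happens with probability at most $1/2$. Consider a simulated run in which the $k$-th query to block $i$ is answered using only the terms $t<k$ in $N_i$. We say that this query reveals $u_k^i$. Given the method's coins and the vectors revealed so far, each unrevealed $u_t^i$ is uniform on the unit sphere of a subspace of dimension at least $d-m$.

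Call the simulated run good if $\langle u_t^i,\Pi x_i\rangle\le\delta$ whenever $u_t^i$ is still unrevealed and $x$ is a new query to block $i$ or the output. By Chebyshev's inequality and a union bound, the run fails to be good with probability at most $(2Q+n)m/(\delta^2(d-m))$. This is at most $1/4$ for large $d$. A good run coincides with the true run.

Thus, with probability at least $1/4$, the run is good and is not stopped. In that case let $k_i$ be the number of queries to block $i$. We have $\|\bar x_i-\xs_i\|\ge\|\Pi\bar x_i-\xs_i\|$ and $\log(1/\alpha_i)\le2\mu/(\ell_i-\mu)$. So \eqref{eq:tail} and Jensen's inequality give
\[
\|\bar x-\xs\|^2\ge\frac12\sum_iw_i\exp\Bigl(-\frac{4\mu k_i}{\ell_i-\mu}\Bigr)\ge\frac12\exp\Bigl(-\frac{8\mu Q}{S'}\Bigr).
\]
Averaging over the random instance proves (i).

(ii) Let $\Gamma$ be the one-block instance from (i) with Lipschitz constant $\mu+\sqrt n(\ell-\mu)$. It acts on $\R^d$, which we identify with a subspace of each block. From its formula, $\Gamma-\mu I$ is monotone and $\sqrt n(\ell-\mu)$-Lipschitz. Let $Ex=n^{-1/2}\sum_ix_i$, where each $x_i$ is first projected onto that subspace, so that $EE^T=I$. Define
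\[
G(x)=\mu x+E^T(\Gamma-\mu I)(Ex).
\]
Then $G$ is $\mu$-strongly monotone and each $G_i$ is $\ell$-Lipschitz. Its zero is $\xs=E^Ty^\star$, where $y^\star$ is the zero of $\Gamma$. One evaluation of $\Gamma$ simulates a full evaluation of $G$, and $\|\bar x-\xs\|\ge\|E\bar x-y^\star\|$. The claim now follows from (i) with one block.
\end{proof}

\begin{remark}
Suppose that $\ell_i\ge2\mu$ for all $i$. For small $\eps$, part (i) shows that $\Omega((n+S/\mu)\log(1/\eps))$ queries are necessary, which matches Theorem~\ref{thm:main}(i) up to $\omega(n)$. For equal constants, part (ii) shows that full-operator methods need the equivalent of $\Omega(n^{3/2}(\ell/\mu)\log(1/\eps))$ queries.
\end{remark}

\end{document}
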